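\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Survival and inversion of the $0^{++}$ glueball interference pattern
after hadronization of quark gluon plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The interference dip at the $f_0(980)$ in the dipion spectrum has been proposed
as a signature of primary glueball production. A coherent model of the hadronic
stage, with decay, regeneration, cooling and rescattering, is solved for
arbitrary time dependence. Sharp conditions for the survival of the dip are
derived. An equilibrated source gives a peak, and beyond an optical depth
$\ln 2$ even a pure glueball source can give a peak. A term missing from the
usual count of reconstructable resonances is identified.
\end{abstract}

\section{Introduction}

\noindent
Minkowski, Kabana and Ochs \cite{MKO}, following refs.~\cite{MO,KM}, proposed
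that a quark gluon plasma hadronizes mainly into broad scalar glueballs
$gb(0^{++})$. Their signature is the destructive interference with the
$f_0(980)$ seen by the AFS collaboration \cite{AFS}, together with a
$K\overline K$ tail. They raised, without a calculation, the possibility that
this pattern outlasts the later hadronic collisions.

Three methods have since been used for such spectra, and they disagree on this
pattern. Thermal emission rates give a dip at the $f_0(980)$ without any
glueball excess \cite{Rapp}. Sudden freezeout gives the derivative of the phase
shift \cite{BFH,PB,Lo}, and hence a peak. Transport codes count the decays
whose products escape \cite{Knospe,OS,f0UrQMD,ArSc}, a count which contains no
interference. Pratt and Bauer \cite{PB} stressed that decay is largely balanced
by formation, and left gradual breakup open. A general formula for gradual
decoupling is given in ref.~\cite{Knoll}, and recent estimates of glueball
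yields in ref.~\cite{Yasui}.

We treat interference, formation and gradual breakup together. Let $\tau$ be
the optical depth of the hadronic stage for one pion. Let $x$ be the height of
the primary glueball continuum in units of the height $H$ of the equilibrium
$f_0(980)$ peak, both at hadronization. Let $E$ be the final spectrum at the
$f_0(980)$ mass minus the surrounding continuum, also in units of $H$, so that
$E<0$ means a dip. For a broad glueball, and within the model defined below,
our main result is
\begin{equation}
\label{main}
(1-x)\,e^{-2\tau}\ \le\ E\ \le\ 1+x-2x\,e^{-\tau}.
\end{equation}
It holds for every history of cooling and collisions, and neither bound can be
improved.

That a time dependent filter alters a line is known from M\"ossbauer
spectroscopy \cite{LHH} and from atomic Fano resonances \cite{Ott}.
Interference between decays inside and outside a nucleus was studied in
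ref.~\cite{Boreskov}, and between direct and rescattered pion pairs in
ref.~\cite{Longacre}. The equations for pair correlations \cite{BZ,EC} and the
input--output formalism \cite{GC} are standard. To our knowledge the solution
(\ref{master}) for the subtracted spectrum, the bounds (\ref{main}) and
(\ref{BU}), and the critical optical depths are new.

\section{Discussion}

\noindent
We use two descriptions of the hadronic stage, which starts at $t=0$. The first
allows any geometry and shows which quantity survives the subtraction of mixed
events. The second includes interference.

\begin{description}

\item a) kinetic description

Hadrons move freely between reactions with one or two incoming particles, as in
a transport code. Let $z$ denote species, position, momentum and, for a
resonance, mass. The densities of hadrons and of pairs are $f(z)$ and
$f_2(z,z')=f(z)f(z')+g(z,z')$, with $g=0$ initially. The subtracted spectrum
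measures $g$, which obeys \cite{BZ,EC}
\begin{equation}
\label{ring}
\partial_t g=({\cal L}\otimes1+1\otimes{\cal L})\,g+J_{\rm out}-J_{\rm in}.
\end{equation}
Here ${\cal L}$ is the Boltzmann operator, including free flight, linearized
about $f$. The rates $J_{\rm out}$ and $J_{\rm in}$ count the pairs $(z,z')$
which leave and enter a common reaction.

To see this, note that a reaction changes pairs of two participants, which
gives $J_{\rm out}-J_{\rm in}$, and pairs of a participant and a spectator $j$.
For a collision of 1 and 2 the latter involve
\[
f_3(1,2,j)=f_2(1,2)f(j)+f(1)g(2,j)+g(1,j)f(2)+g_3(1,2,j).
\]
The first term cancels against the change of the mixed events, and the next two
give ${\cal L}$. Decays are treated in the same way. The connected part $g_3$
is dropped, as usual at leading order in the inverse number of hadrons per
cubic mean free path.

The solution of eq.~(\ref{ring}) propagates each member of a pair separately
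with ${\cal L}$. The collisionless term of this propagator is free flight times
the escape probability $P(z,t)$. Every other term ends with a product of a
further reaction, or with the vacancy left by a collision partner. Its momentum
is continuously distributed, which smears the mass of the pair. Like the
transport codes, we count these terms as background and do not estimate them.
The part which keeps its mass is
\begin{equation}
\label{net}
I(M)=\int dt\,dz\,dz'\,(J_{\rm out}-J_{\rm in})\,P(z,t)P(z',t)\,
\delta\big(M-M(z,z')\big).
\end{equation}
The count of reconstructable resonances is the term $J_{\rm out}$ alone.
However, the formation of a resonance removes a pair of the same mass from the
combinatorial background, and eq.~(\ref{net}) subtracts it.

A stationary gas in detailed balance provides an exact check. Its distribution
is Poissonian, so $g=0$, in agreement with $J_{\rm out}=J_{\rm in}$. Yet it
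contains $\Gamma N_R/2\nu$ unscattered decay pairs at any time. Here $N_R$ is
the number of resonances, $\Gamma$ their width and $\nu$ the collision rate of
one daughter.

The difference can be large. Suppose that $P$ depends only on time and that
$N_R$ changes only by decay and formation in one channel. The visible yield is
then $-\int\dot N_RP^2dt$, while the usual count is $\Gamma\int N_RP^2dt$. For
$N_R\propto e^{-t/t_c}$ the count is too large by the factor $\Gamma t_c$.

A code can evaluate $J_{\rm in}$ by propagating copies of each incoming pair
with weight $-1$, as is done for medium partons in jet quenching \cite{LBT}.
Ref.~\cite{ArSc} quotes a check in which the usual count agreed with an
invariant mass analysis. By eq.~(\ref{net}) this requires the $J_{\rm in}$ term
to be below the precision of that check. We have not evaluated it in any code.

\item b) coherent description

Fix the total momentum and the partial wave of the pair, and let $t$ be its
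proper time. A finite set of unstable states, with annihilation operators $b_i$
and Hermitian mass matrix $h$, couples to two meson channels $c$ through the
columns $W_c$ of a matrix $W$. The model is defined by the input--output
equations \cite{GC}
\begin{equation}
\label{io}
\begin{gathered}
\dot b=-Kb-iWa_{\rm in}+\sqrt\gamma\,\xi,\qquad
a_{\rm out}=a_{\rm in}-iW^\dagger b,\\
K=K_0+\tfrac12\gamma(t),\qquad K_0=ih+\tfrac12WW^\dagger .
\end{gathered}
\end{equation}
The states collide with the medium at the rate $\gamma(t)$, and $\xi$ describes
their creation in the inverse collisions. The incoming pairs $a_{\rm in}$
describe regeneration. The components of $a_{\rm in}$ and $\xi$ are independent
of each other and of $b(0)$. Each has the correlation
$\langle a^\dagger(t')a(t)\rangle=F(t)\delta(t-t')$, where $F$ is the local
equilibrium occupation of a pair state. We write $F_0=F(0)$.

Each outgoing meson collides at the rate $\nu_c(t)$. A pair emitted at time $t$
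therefore escapes with amplitude $p_c(t)=\exp(-\int_t^\infty\nu_c)$. The
spectrum after subtraction of uncorrelated pairs is
\begin{equation}
\label{def}
I_c(M)=\frac1{2\pi}\int_0^\infty\!\!\int_0^\infty dt\,dt'\,
e^{iM(t-t')}p_c(t)p_c(t')\,C_c(t,t'),
\end{equation}
where $C_c=\langle a_{{\rm out},c}^\dagger(t')a_{{\rm out},c}(t)\rangle
-F(t)\delta(t-t')$.

The model takes $W$ and $F$ to be constant across the mass window studied. It
omits mass shifts, Bose factors, anisotropy of the incoming pairs, and feeding
out of relative chemical equilibrium. The functions $F$, $\nu_c$ and $\gamma$
need not vary slowly.

Let $U(t,s)$ be the propagator generated by $-K$. Put
$\rho_{ij}=\langle b_j^\dagger b_i\rangle$ and $X=\rho-F$, so that $X(0)$ is the
primary excess over equilibrium. The exact spectrum is
\begin{equation}
\label{master}
2\pi I_c(M)=u_c(M,0)\,X(0)\,u_c(M,0)^\dagger
+\int_0^\infty ds\,\big(-\dot F(s)\big)\,\|u_c(M,s)\|^2 ,
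\end{equation}
with the row vector
\[
u_c(M,s)=\int_s^\infty dt\,e^{iMt}p_c(t)\,W_c^\dagger U(t,s).
\]
We call the two terms the primary part and the equilibrium part.

For the derivation take $t>t'$. Integration of eq.~(\ref{io}) gives
\[
\langle b_j^\dagger(t')b_i(t)\rangle=[U(t,t')\rho(t')]_{ij},\qquad
\langle a_{{\rm in},c}^\dagger(t')\,b(t)\rangle=-iF(t')U(t,t')W_c ,
\]
while $b(t')$ is independent of $a_{\rm in}(t)$. Hence
\begin{equation}
\label{corr}
C_c(t,t')=W_c^\dagger U(t,t')\big[\rho(t')-F(t')\big]W_c .
\end{equation}
Since $K+K^\dagger=WW^\dagger+\gamma$, we also have
$\dot\rho=-K\rho-\rho K^\dagger+(K+K^\dagger)F$. Thus
$\dot X=-KX-XK^\dagger-\dot F$, with the solution
\[
X(t')=U(t',0)X(0)U(t',0)^\dagger
-\int_0^{t'}ds\,\dot F(s)\,U(t',s)U(t',s)^\dagger .
\]
Insert this in eq.~(\ref{corr}) and use $U(t,t')U(t',s)=U(t,s)$. With the upper
limit $\min(t,t')$ the result holds for both time orderings. The integrals in
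eq.~(\ref{def}) then factorize at fixed $s$, which proves eq.~(\ref{master}).

Integration over $M$ gives $\int dt\,p_c^2\,W_c^\dagger(\rho-F)W_c$. This is
decay minus formation, weighted by the escape probability, as in
eq.~(\ref{net}).

\end{description}

\noindent
From now on a \emph{history} is any set of functions with
\begin{equation}
\label{hist}
\dot F\le0,\qquad F(\infty)=0,\qquad 0\le\gamma\le2\nu,\qquad
\tau=\int_0^\infty\nu\,dt<\infty ,
\end{equation}
where $\nu$ refers to the observed channel. So the medium cools, and a resonance
collides no more often than its two daughters together. With
$U_0(t)=e^{-K_0t}$ we can write
\begin{equation}
\label{gate}
\begin{gathered}
u_c(M,s)=e^{iMs}\int_0^\infty dt\,e^{iMt}\lambda_s(t)\,W_c^\dagger U_0(t),\\
\lambda_s(t)=\exp\Big(-\int_{s+t}^\infty\nu-\frac12\int_s^{s+t}\gamma\Big).
\end{gathered}
\end{equation}
By eq.~(\ref{hist}), $\lambda_s$ is nondecreasing and
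$e^{-\tau}\le\lambda_s\le1$. Also $\lambda_0(0)=e^{-\tau}$ and
$\lambda_0(\infty)=e^{d-\tau}$, where
\[
d=\int_0^\infty(\nu-\gamma/2)\,dt\ \le\ \tau
\]
is the relative optical depth. The following properties result.

\begin{description}

\item b1) bound on the equilibrium part :

Let $G=(K_0-iM)^{-1}$. The scattering matrix in vacuum is $S=1-W^\dagger GW$,
and $Q=-i(dS/dM)S^\dagger$ is its time delay matrix \cite{Smith}. For every
history and at every mass
\begin{equation}
\label{BU}
0\ \le\ I_c^{\rm eq}(M)\ \le\ \frac{F_0}{2\pi}\,Q_{cc}(M).
\end{equation}
For one channel the right side is $(F_0/\pi)\,d\delta/dM$, the sudden freezeout
spectrum \cite{BFH,PB} at $t=0$. Regeneration cannot raise any line above it.

To prove this, write $\lambda_s(t)=\mu([0,t])$ with a positive measure $\mu$ of
total mass at most 1. Then
\[
u_c(M,s)=e^{iMs}\,W_c^\dagger G\int\mu(da)\,e^{iMa}U_0(a).
\]
As $U_0$ is a contraction, $\|u_c\|^2\le W_c^\dagger GG^\dagger W_c$. From
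$G+G^\dagger=GWW^\dagger G^\dagger$ we get $GWS^\dagger=-G^\dagger W$. With
$dS/dM=-iW^\dagger G^2W$ this gives $Q=W^\dagger GG^\dagger W$. Finally
$\int(-\dot F)\,ds=F_0$, and eq.~(\ref{BU}) follows. Equality holds for
$\nu=0$.

The emission rate of ref.~\cite{Rapp} corresponds to keeping only $\rho$ in
eq.~(\ref{corr}). For one channel, $\gamma=0$ and constant $\rho=F$, this gives
the rate $(F/\pi)\,{\rm Re}\,W^\dagger GW=(2F/\pi)\sin^2\delta$, which has the
dip. The formation term $-F$ cancels it exactly.

\item b2) dipion spectrum :

Take one channel and two states, $gb(0^{++})$ and $f_0(980)$, with
\[
h=\begin{pmatrix}m&v\\v&m\end{pmatrix},\quad
W=\begin{pmatrix}\sqrt{2(\kappa_++\kappa_-)}\\0\end{pmatrix},\quad
X(0)=\begin{pmatrix}N&0\\0&0\end{pmatrix},
\]
and $v=\sqrt{\kappa_+\kappa_-}$. The poles lie at $m-i\kappa_\pm$, with widths
$\Gamma_{gb}=2\kappa_+>\Gamma_f=2\kappa_-$. Put $\Delta=M-m$. The first row of
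$e^{imt}U_0(t)$ is
\[
\frac{1}{\kappa_+-\kappa_-}\Big(\kappa_+e^{-\kappa_+t}-\kappa_-e^{-\kappa_-t},\
-iv\,(e^{-\kappa_-t}-e^{-\kappa_+t})\Big).
\]
With $L_\pm(M,s)=\kappa_\pm\int_0^\infty dt\,\lambda_s(t)\,
e^{(i\Delta-\kappa_\pm)t}$ it follows that
\begin{equation}
\label{two}
u(M,s)=e^{iMs}\,\frac{\sqrt{2(\kappa_++\kappa_-)}}{\kappa_+-\kappa_-}
\Big(L_+-L_-,\ -iv\Big[\frac{L_-}{\kappa_-}-\frac{L_+}{\kappa_+}\Big]\Big).
\end{equation}
In vacuum $L_+=L_-=1$ at $M=m$, so the primary part vanishes there. This is the
complete destructive interference assumed in refs.~\cite{MO,KM}.

\emph{For every history the equilibrium part has its absolute maximum at
$M=m$.} It therefore cannot imitate the signature. For the proof put
$V(t)=e^{imt}U_0(t)$ and $\Theta(t,t')={\rm Tr}\,V(t)^\dagger V(t')$. Write
$K_0-im=\bar\kappa+B$, where $\bar\kappa=(\kappa_++\kappa_-)/2$,
${\rm Tr}\,B=0$, $B^2=\omega^2$ and $\omega=(\kappa_+-\kappa_-)/2$. Then
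\[
\Theta=e^{-\bar\kappa(t+t')}\Big[2\cosh\omega t\,\cosh\omega t'
+\frac{{\rm Tr}\,B^\dagger B}{\omega^2}\sinh\omega t\,\sinh\omega t'\Big]>0 .
\]
Moreover $W^\dagger V(t+r)V(t)^\dagger W=-\frac{d}{dt}\Theta(t,t+r)$. We square
eq.~(\ref{gate}) and integrate by parts in $t$. This gives
$\|u\|^2=2\int_0^\infty dr\,c(r)\cos\Delta r$, with
\[
c(r)=\lambda_s(0)\lambda_s(r)\,\Theta(0,r)
+\int_0^\infty dt\,\Theta(t,t+r)\,\frac{d}{dt}
\big[\lambda_s(t)\lambda_s(t+r)\big].
\]
Since $c(r)>0$, the maximum is at $\Delta=0$.

Now let the glueball be broad, $\kappa_+\to\infty$ at fixed
\[
x=\frac{N\,\Gamma_f}{F_0\,\Gamma_{gb}},\qquad H=\frac{F_0}{\pi\kappa_-}.
\]
Then $L_+\to\lambda_s(0)$, and eqs.~(\ref{master}) and (\ref{two}) give
\begin{equation}
\label{shape}
\frac{I(M)}H=x\,\big|e^{-\tau}-L_-(M,0)\big|^2
+\int_0^\infty ds\,\frac{-\dot F(s)}{F_0}\,|L_-(M,s)|^2 .
\end{equation}
Integration by parts shows $|L_-|\le\kappa_-/|\kappa_--i\Delta|$. Away from the
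$f_0(980)$ the spectrum thus tends to the continuum $I_\infty=Hxe^{-2\tau}$. We
define $E=[I(m)-I_\infty]/H$.

At $M=m$, $L_-$ is an average of $\lambda_s$ and lies between $e^{-\tau}$ and 1.
The first term of eq.~(\ref{shape}) therefore lies between 0 and
$x(1-e^{-\tau})^2$, and the second between $e^{-2\tau}$ and 1. Subtracting
$xe^{-2\tau}$ proves eq.~(\ref{main}).

The lower bound is approached if $\gamma=2\nu$ and $F$ falls to zero in a short
initial interval, for then $L_-\to e^{-\tau}$. The upper bound is approached if
$\gamma=0$ and all collisions occur in a short initial interval, for then
$L_-\to1$. This gives the classification
\begin{equation}
\label{classes}
\begin{array}{ll}
\hline
x\le1 & \mbox{no history gives a dip,}\\[2pt]
x>1,\quad \tau<\ln\frac{2x}{1+x} & \mbox{every history gives a dip,}\\[4pt]
x>1,\quad \tau>\ln\frac{2x}{1+x} & \mbox{both dips and peaks occur.}\\[3pt]
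\hline
\end{array}
\end{equation}

For a pure glueball source, $x\to\infty$, the critical depth is $\ln2$. The
reason is that the dip is a cancellation between prompt pairs and pairs delayed
by the $f_0(980)$. The delayed pairs leave a thinner medium. Once their
amplitude is more than twice the prompt one, the dip is overfilled.

As an example take
\begin{equation}
\label{example}
\lambda_0(t)=e^{-\tau}\big[e^d-(e^d-1)e^{-t/t_h}\big],
\end{equation}
where $t_h$ is the duration of the hadronic stage. With $\sigma=\kappa_-+1/t_h$
and $\beta=\kappa_-(e^d-1)/t_h$, the primary part is
\[
\frac{I^{\rm prim}(M)}{I_\infty}
=1+\frac{(2\beta-\kappa_-^2)\Delta^2+\beta^2-\kappa_-^2\sigma^2}
{(\Delta^2+\kappa_-^2)(\Delta^2+\sigma^2)} .
\]
For $e^d>2+\kappa_-t_h$, that is $\beta>\kappa_-\sigma$, it exceeds the
continuum at every mass. The dip has then disappeared and has not just moved.
In vacuum a peak at the $f_0(980)$ indicates production through the
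$K\overline K$ channel \cite{DGZ}. In a fireball this inference fails.

\item b3) finite glueball width :

Let $\epsilon=\Gamma_f/\Gamma_{gb}$. By eq.~(\ref{two}), the primary part at
$M=m$, divided by that of the broad pole alone, is $R=(L_-/L_+-1)^2$. We have
$R<1$ for all histories if $d<d_c$, and $R>1$ for some if $d>d_c$, where
\begin{equation}
\label{dc}
d_c=\ln\Big(1+\frac1w\Big),\qquad
w=(1-\epsilon)\Big(\frac\epsilon2\Big)^{\epsilon/(1-\epsilon)} .
\end{equation}
Indeed, at $M=m$ we have
$L_\pm=e^{-\tau}+\int_0^\infty e^{-\kappa_\pm t}\dot\lambda_0\,dt$. Hence
$L_-\ge L_+$, and $R<1$ is equivalent to
\[
\int_0^\infty\big(e^{-\kappa_-t}-2e^{-\kappa_+t}\big)\dot\lambda_0\,dt
<e^{-\tau}.
\]
The maximum of the bracket is $w$. The weight $\dot\lambda_0\ge0$ has integral
$e^{-\tau}(e^d-1)$ and can be concentrated at that maximum. This proves the
claim.

For $\Gamma_f=50$ MeV and $\Gamma_{gb}=750$ MeV we find $d_c=0.86$. For the
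profile (\ref{example}), $e^\tau L_\pm=1+(e^d-1)/(1+\kappa_\pm t_h)$. With
$t_h=5$ fm this gives
\[
\begin{array}{l|ccccc}
d&0&0.5&1&1.5&2\\ \hline
R&0&0.10&0.58&1.8&4.2
\end{array}
\]
so the inversion does not depend on an extremely short hadronic stage.

\item b4) $K\overline K$ threshold and spectrum :

Return to the broad limit and consider the primary part. Couple the $f_0(980)$
to the $K\overline K$ continuum, and assume that it collides at the same rate
$\gamma$ as a kaon pair. This damping factors out, so eq.~(\ref{gate}) still
applies. The dipion amplitude in vacuum, normalized to the continuum, takes the
Flatt\'e form \cite{Flatte}
\[
T=\frac{D}{D+i\kappa_-},\qquad D=M-m-g_Kq,\qquad q=\sqrt{m_K(2m_K-M)} .
\]
Here $g_K\ge0$, $2\kappa_-$ is the $\pi\pi$ width parameter, and
${\rm Re}\,q>0$ for ${\rm Im}\,M>0$. Let the zero of $D$ be at $M_0<2m_K$.

\emph{The critical relative depth remains $\ln2$ for every $g_K$.} To show this
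put $q_0=q(M_0)$. Then $D=(M-M_0)/Z$ with $1/Z=1+g_Km_K/(q+q_0)$, so that
${\rm Re}\,Z>0$ in the upper half plane. There the function
\[
\Phi(M)=\frac{T}{M-M_0}=\frac1{M-M_0+i\kappa_-Z}
\]
is analytic, has negative imaginary part, and behaves as $1/M$ at infinity. By
the Herglotz representation, $\Phi(M)=\int\chi(dM')/(M-M')$ with a probability
measure $\chi$. Thus $\phi(t)=\int\chi(dM')\,e^{-i(M'-M_0)t}$ satisfies
$|\phi(t)|\le\phi(0)=1$, and
\[
T(M)=1+\int_0^\infty dt\,e^{i(M-M_0)t}\,\dot\phi(t).
\]
In the medium the first term is multiplied by $\lambda_0(0)$ and the integrand
by $\lambda_0(t)$. Integrating by parts and using $T(M_0)=0$, we obtain the
amplitude $-\int_0^\infty\phi\,\dot\lambda_0\,dt$ at $M_0$. Therefore
\begin{equation}
I^{\rm prim}(M_0)\le(e^d-1)^2\,I_\infty ,
\end{equation}
and equality is approached for a short hadronic stage. This proves the claim.

The kaon pairs are fed by the $f_0(980)$ component of the glueball, whose
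amplitude has modulus $\sqrt\epsilon/|D+i\kappa_-|$. Their partial width is
$2g_Kk$, where $k$ is the kaon momentum, and their survival probability is
$\exp(-\int\gamma)=e^{2d-2\tau}$. Dividing by
$I_\infty=Ne^{-2\tau}/\pi\kappa_+$ gives
\begin{equation}
\label{KK}
\frac{I^{\rm prim}_{K\overline K}(M)}{I_\infty}
=e^{2d}\,\frac{\kappa_-g_Kk}{|D+i\kappa_-|^2}
=e^{2d}\,\frac{1-|S_{\pi\pi}(M)|^2}{4}.
\end{equation}
The $K\overline K$ tail keeps its vacuum shape. Relative to the dipion
continuum it is enhanced by $e^{2d}$, whatever the time profile.

\end{description}

\noindent
A rough estimate fixes the scale of $x$. The thermal fit to central Pb Pb
collisions at the LHC has a temperature of 156.5 MeV and a volume of
5280 fm$^3$ per unit rapidity \cite{ABRS}. This gives about 6 $f_0(980)$ mesons
beside about 2000 pions. If half of the pions came from glueballs, with a
momentum distribution like that of the $f_0(980)$, then $N/F_0\approx80$. For
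$\epsilon=1/15$ this means $x\approx5$, and eq.~(\ref{classes}) guarantees the
dip only for $\tau\lesssim0.5$.

The search for the dip is thus decisive only where the optical depth is small,
as may be the case in gluon jets, in $pp$ collisions and at large transverse
momentum. For $\tau<\ln2$ a peak, such as the one seen in inclusive $pp$
collisions \cite{ALICE}, implies $x<1/(2e^{-\tau}-1)$. This is $x<2.1$ if
$\tau\le0.3$. In an opaque system the presence of a peak alone does not limit
$x$. There one can look instead for an excess over the bound (\ref{BU}), which
within the model requires primary overpopulation.

\section*{Conclusions}

\noindent
We have replaced the conjecture that the glueball interference pattern survives
the hadronic stage by the exact spectrum (\ref{master}) and the sharp
classification (\ref{classes}). Once formation is included along with decay, an
equilibrated source gives a peak at the $f_0(980)$. A dip requires a glueball
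excess of more than $\Gamma_{gb}/\Gamma_f$ times the equilibrium occupation.
The converse fails, because rescattering can invert the dip even of a pure
glueball source.

These statements are exact in the model (\ref{io}), (\ref{hist}) and are not
derived from QCD. The classification holds for a broad glueball and one
channel. The corrections to the critical depth from the finite width and from
the $K\overline K$ threshold were obtained for the primary part only. The
subtraction (\ref{net}) is independent of the coherent model and applies to
every regenerated resonance, including the $\rho$ and the $K^*$.

\begin{thebibliography}{99}

\bibitem{MKO} P. Minkowski, S. Kabana and W. Ochs, \emph{Hadronization of quark
gluon plasma (and gluon jets) and the role of the $0^{++}$ glueball as primary
hadron products}, arXiv preprint, November 2000.

\bibitem{MO} P. Minkowski and W. Ochs, Eur. Phys. J. C9 (1999) 283,
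hep-ph/9811518.

\bibitem{KM} S. Kabana and P. Minkowski, Phys. Lett. B472 (2000) 155,
hep-ph/9907570.

\bibitem{AFS} AFS Coll., T. Akesson et al., Nucl. Phys. B264 (1986) 154.

\bibitem{Rapp} R. Rapp, Nucl. Phys. A725 (2003) 254, hep-ph/0305011.

\bibitem{BFH} W. Broniowski, W. Florkowski and B. Hiller,
Phys. Rev. C68 (2003) 034911, nucl-th/0306034.

\bibitem{PB} S. Pratt and W. Bauer, Phys. Rev. C68 (2003) 064905,
nucl-th/0308087.

\bibitem{Lo} P. M. Lo, Phys. Rev. D102 (2020) 034038, arXiv:2007.03392.

\bibitem{Knospe} A. G. Knospe et al., Phys. Rev. C93 (2016) 014911,
arXiv:1509.07895.

\bibitem{OS} D. Oliinychenko and C. Shen, arXiv:2105.07539.

\bibitem{f0UrQMD} \emph{The structure of the $f_0(980)$ from system size
dependent hadronic resonance ratios in p+p, p+Pb, and Pb+Pb collisions at the
LHC}, arXiv:2403.12629.

\bibitem{ArSc} \emph{$K^*(892)$ resonance suppression in Ar+Sc collisions at
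SPS energies}, arXiv:2509.07568.

\bibitem{Knoll} J. Knoll, Nucl. Phys. A821 (2009) 235.

\bibitem{Yasui} S. Yasui, S. H. Lee, P. M. Lo and C. Sasaki, arXiv:2603.13764.

\bibitem{LHH} F. J. Lynch, R. E. Holland and M. Hamermesh,
Phys. Rev. 120 (1960) 513.

\bibitem{Ott} C. Ott et al., Science 340 (2013) 716.

\bibitem{Boreskov} K. G. Boreskov et al., Nucl. Phys. A619 (1997) 295,
nucl-th/9701031.

\bibitem{Longacre} R. S. Longacre, nucl-th/0303068.

\bibitem{BZ} M. Bixon and R. Zwanzig, Phys. Rev. 187 (1969) 267.

\bibitem{EC} M. H. Ernst and E. G. D. Cohen, J. Stat. Phys. 25 (1981) 153.

\bibitem{GC} C. W. Gardiner and M. J. Collett, Phys. Rev. A31 (1985) 3761.

\bibitem{LBT} Y. He, T. Luo, X.-N. Wang and Y. Zhu,
Phys. Rev. C91 (2015) 054908.

\bibitem{Smith} F. T. Smith, Phys. Rev. 118 (1960) 349.

\bibitem{DGZ} X.-K. Dong, F.-K. Guo and B.-S. Zou,
Phys. Rev. Lett. 126 (2021) 152001, arXiv:2011.14517.

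\bibitem{Flatte} S. M. Flatt\'e, Phys. Lett. B63 (1976) 224.

\bibitem{ABRS} A. Andronic, P. Braun-Munzinger, K. Redlich and J. Stachel,
Nature 561 (2018) 321, arXiv:1710.09425.

\bibitem{ALICE} ALICE Coll., S. Acharya et al., Phys. Lett. B846 (2023) 137644.

\end{thebibliography}
\end{document}
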